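\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pole}{pole}

\begin{document}

\title{Completing Central Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prescribe the masses of $N$ bodies and the positions of all but $k$ of them, and ask in how many ways the remaining bodies can be placed to form a central configuration. Lindstrom, and Hampton and Jensen, showed that in the plane the number is finite for $k=1$. We prove that it is finite whenever $k\le 3N/10$, for all nonzero masses and all prescribed positions. For $k=2$ we obtain finiteness for every $N\ge 6$, which is optimal if negative masses are allowed. We also show that $k$ bodies have finitely many equilibria among at least $2dk-1$ fixed centers in general position in $\RR^d$. Finally we deduce that the number of completions in space is finite when $k\le N/7$ and the prescribed points are in general position.
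\end{abstract}

\maketitle

\section{Introduction}

We study the finiteness problem for central configurations when part of the configuration is given. The input is a list of nonzero real masses $m_1,\dots,m_N$, a partition of $\{1,\dots,N\}$ into a set $A$ of $p$ {\em fixed} bodies and a set $B$ of $k\ge1$ {\em free} bodies, and distinct positions $x_a\in\RR^d$ for $a\in A$. A {\em completion} is a choice of positions for the free bodies such that all $N$ points are distinct and, for some $\lambda\in\RR$ and $b\in\RR^d$,
\begin{equation}
\label{eqn:cc}
\sum_{j\ne i} m_j\,\frac{x_i-x_j}{|x_i-x_j|^{2\alpha}}=\lambda x_i-b\qquad\text{for } i=1,\dots,N.
\end{equation}
In other words, the $N$ bodies form a {\em central configuration}. Throughout, $d\ge 2$ and $\alpha\ge1$ is rational. Newtonian gravity is the case $\alpha=3/2$, and point vortices are the case $\alpha=1$, $d=2$. For positive masses, $\lambda$ is positive and $b/\lambda$ is the center of mass. In the rest of this introduction we take $\alpha=3/2$.

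Smale's sixth problem \cite{Smale} asks whether every choice of positive masses has finitely many planar central configurations up to similarity. Since a similarity can put two bodies at any two points, this is the question whether the number of completions is finite for $k=N-2$. Hampton and Moeckel proved it for $N=4$ \cite{HM}, and Albouy and Kaloshin for $N=5$ outside a set of masses of codimension two \cite{AK}. Recent preprints cover all positive masses for $N=5$ \cite{CT,LL5,Tomar5} and, by a very large computation, for $N=6$ \cite{Tomar6}. For arbitrary $N$, Liu and Liu prove finiteness for generic masses \cite{LL}. Their theorem does not decide the question for special masses, such as equal ones.

Lindstrom approached the problem from the other end, by keeping $N$ and the masses arbitrary and taking $k$ small. He proved finiteness for $k=1$ and $N\neq4$ \cite{Lindstrom}. Hampton and Jensen treated $k=1$ with tropical geometry, for a family of potentials that includes point vortices \cite{HJ15}. To our knowledge, for $N\ge7$ no case with $k\ge2$ has been proved for all positive masses.

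Our main result (Theorem~\ref{thm:plane}) solves Lindstrom's problem for every $k$ as soon as $N\ge 10k/3$. It needs no assumption on the fixed positions or on the signs of the masses. For $k=2$ it applies to all $N\ge6$, so together with the results on four and five bodies it settles the case of two free bodies for positive masses (Corollary~\ref{cor:two}). We do not reach $k=N-2$, and Smale's problem remains open.

In space, the results known to us concern five bodies \cite{HJ11} or a single moving body. Enciso and Peralta-Salas recently showed that the field of finitely many fixed charges of one sign has finitely many zeros \cite{EP}. In Theorem~\ref{thm:centers} we allow $k$ interacting bodies, arbitrary signs and any dimension, provided that there are at least $2dk-1$ fixed centers and that they are in general position. This gives finiteness of completions in $\RR^d$ for $N\ge(2d+1)k$ (Theorem~\ref{thm:space}).

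As in \cite{HM,AK,HJ15,EP}, we replace an infinite set of solutions by a complex algebraic curve of solutions. A common next step is to show that the curve cannot go to infinity, because the leading terms of the equations cannot cancel. For special masses they can cancel, and the number of ways grows quickly with the number of free bodies. We therefore do not try to exclude any point at infinity. We prove an inequality between orders of vanishing that holds at every point of the curve, and we add these inequalities. Roughly, a moving body must become singular with each fixed body somewhere on the curve. Each time it needs a second free body to cancel the force, and two free bodies can meet only as often as their degrees allow. Adding orders over the points at infinity is the balancing condition of tropical geometry, which is applied to five and six bodies in \cite{JL} and \cite{Tomar6}. What is new here are the local inequalities, which hold for any number of bodies.

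Curves of solutions are introduced in Section~\ref{sec:curves}. The plane is treated in Section~\ref{sec:plane} and higher dimensions in Section~\ref{sec:space}. We compare the bounds in Section~\ref{sec:comparison} and list open problems in Section~\ref{sec:open}.

\section{Curves of solutions}
\label{sec:curves}

Let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the Euclidean inner product, and let $q(x)=\langle x,x\rangle$. Write $\alpha=\mu/\nu$ with positive integers $\mu$ and $\nu$. For each pair $\{i,j\}$ containing a free body we introduce an unknown $\omega_{ij}=\omega_{ji}$ subject to
\begin{equation}
\label{eqn:omega}
\omega_{ij}^{\nu}\,q(x_i-x_j)^{\mu}=1.
\end{equation}
For a pair of fixed bodies, $\omega_{ij}$ is the constant $|x_i-x_j|^{-2\alpha}$. The equation of body $i$ in (\ref{eqn:cc}) then becomes polynomial:
\begin{equation}
\label{eqn:body}
\sum_{j\ne i} m_j\,\omega_{ij}\,(x_i-x_j)=\lambda x_i-b.
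\end{equation}

\begin{defn}
A {\em motion} consists of a smooth irreducible projective curve $C$ over $\CC$, with function field $K$, and elements $x_j\in K^d$ for $j\in B$ and $\omega_{ij}\in K$ satisfying (\ref{eqn:omega}), such that at least one $x_j$ is nonconstant.
\end{defn}

By (\ref{eqn:omega}), none of the functions $q(x_i-x_j)$ is identically zero on a motion.

\begin{lem}
\label{lem:curve}
Consider a system of polynomial equations containing (\ref{eqn:omega}), whose unknowns are the free positions, the $\omega_{ij}$, and possibly $\lambda$ and $b$. If its solutions give infinitely many tuples of free positions, then the system is satisfied on some motion. If $\lambda$ and $b$ are unknowns, they take values in $K$ and $K^d$.
\end{lem}

\begin{proof}
The complex solution set has finitely many irreducible components, so one of them contains two points with different free positions. Any two points of an irreducible variety lie on an irreducible curve in that variety \cite[Section~6]{Mumford}. Let $C$ be the smooth projective model of such a curve.
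\end{proof}

For a point $P\in C$ and $f\in K$, let $\ord(f)$ be the order of vanishing of $f$ at $P$, and let $\pole(f)=-\ord(f)$. We leave $P$ out of the notation. For a vector in $K^d$, we let $\pole$ be the maximum over its coordinates. For a real number $s$, write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$. The {\em degree} of $f\in K$ is $\deg f=\sum_P\pole(f)^+$. It is zero exactly when $f$ is constant. The only global fact we need is
\begin{equation}
\label{eqn:balance}
\sum_{P\in C}\ord(f)=0\qquad\text{for all nonzero } f\in K.
\end{equation}
In particular, a nonzero $f$ has $\deg f$ zeros, counted with multiplicity.

\section{Completions in the plane}
\label{sec:plane}

In this section $d=2$. Let $\theta=1-1/\alpha$, so that $0\le\theta<1$. In the Newtonian case $\theta=1/3$. The following is our main result.

\begin{thm}
\label{thm:plane}
Suppose that
$$p>(2+\theta)k-2\qquad\text{and}\qquad 2p\ge 3k+2.$$
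Then, for all nonzero real masses and all distinct positions of the fixed bodies in $\RR^2$, the number of completions is finite. In the Newtonian case this holds whenever $k\le 3N/10$.
\end{thm}

The proof uses only the equations of the fixed bodies. We first show that the force of the free bodies on each fixed body is constant along a motion. We then bound the number of points at which this can happen.

We use the coordinates $z=x^{(1)}+\sqrt{-1}\,x^{(2)}$ and $w=x^{(1)}-\sqrt{-1}\,x^{(2)}$ of a vector $x=(x^{(1)},x^{(2)})$, so that $q(x)=zw$. Since the fixed positions are real and distinct, the numbers $z_a$ for $a\in A$ are distinct, and so are the numbers $w_a$. On a motion, the force of the free bodies at $x_a$ has the components
$$
F_a=\sum_{j\in B}m_j\,\omega_{aj}\,(w_a-w_j),\qquad
G_a=\sum_{j\in B}m_j\,\omega_{aj}\,(z_a-z_j).
$$
Given $a\in A$ and $P\in C$, put
$$s_j=\ord(z_a-z_j),\qquad t_j=\ord(w_a-w_j)\qquad\text{for } j\in B.$$
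By (\ref{eqn:omega}) we have $\pole(\omega_{aj})=\alpha(s_j+t_j)$. Hence the $j$-th terms of $F_a$ and $G_a$ have pole orders
\begin{equation}
\label{eqn:orders}
\alpha(s_j+\theta t_j)\qquad\text{and}\qquad\alpha(\theta s_j+t_j)
\end{equation}
respectively. We say that $z_j$ {\em hits} $a$ at $P$ if $s_j>0$, and that $w_j$ {\em hits} $a$ at $P$ if $t_j>0$. At a given point $P$, each of the $2k$ free coordinates hits at most one fixed body.

\subsection{The forces on the fixed bodies}

\begin{lem}
\label{lem:constant}
Suppose that a motion satisfies (\ref{eqn:body}) for all $i\in A$, with $\lambda\in K$ and $b\in K^2$. If $2p\ge3k+2$, then $F_a$ and $G_a$ are constant for every $a\in A$.
\end{lem}

\begin{proof}
Suppose that one of these functions has a pole at $P$. We will show that $2p\le 3k+1$. Let $f_a=\pole(F_a)^+$, $g_a=\pole(G_a)^+$ and $L=\pole(\lambda)^+$. The forces between fixed bodies are constant, so for all $a,a'\in A$ the functions
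\begin{equation}
\label{eqn:differences}
F_a-F_{a'}-\lambda(w_a-w_{a'})\qquad\text{and}\qquad G_a-G_{a'}-\lambda(z_a-z_{a'})
\end{equation}
are constant. We draw three conclusions from (\ref{eqn:orders}).
\begin{enumerate}
\item[(i)] If $a$ is not hit, then $f_a=g_a=0$.
\item[(ii)] If the only coordinate hitting $a$ is $w_j$, and $f_a>0$, then $g_a>f_a$.
\item[(iii)] If the only coordinate hitting $a$ is $z_j$, and $g_a>0$, then $f_a>g_a$.
\end{enumerate}
In (i) no term has a pole. In (ii) only the $j$-th terms can have poles, and $t_j>0\ge s_j$ gives $\theta s_j+t_j>s_j+\theta t_j$. Statement (iii) is symmetric to (ii).

First suppose that some $a'\in A$ is not hit. By (i) and (\ref{eqn:differences}), we have $f_a=g_a=L$ for all $a\ne a'$, and $L>0$ because there is a pole. By (i)--(iii), every $a\ne a'$ is hit at least twice. Hence $2(p-1)\le2k$, and $2p\le 2k+2\le3k+1$.

Now suppose that every fixed body is hit. Let $f=\max_a f_a$ and $g=\max_a g_a$. By symmetry we may assume that $f\ge g$, so $f>0$. At most one fixed body has $f_a<f$. Indeed, if two did, then (\ref{eqn:differences}) would give $L<f$, and then $f_a<f$ for all $a$. By (ii), a body with $f_a=f$ is hit by some $z_j$ or by at least two of the $w_j$. Give weight $2$ to each $z_j$ and weight $1$ to each $w_j$. Then $p-1$ of the fixed bodies are each hit with total weight at least $2$, and the remaining one with weight at least $1$. The sum of all weights is $3k$, so $2p-1\le3k$.
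\end{proof}

\subsection{A local inequality}

Fix $a\in A$ and $P\in C$. With $j$ and $l$ running over $B$, let
$$
I=\sum_{j<l}\min(s_j^+,s_l^+),\qquad
I'=\sum_{j<l}\min(t_j^+,t_l^+),\qquad
J=\sum_{j:\,s_j>0}t_j^-.
$$
The numbers $I$ and $I'$ count pairs of coordinates that hit $a$ together. The number $J$ counts the poles of $w_j$ for those $j$ for which $z_j$ hits $a$.

\begin{lem}
\label{lem:local}
If $F_a$ and $G_a$ have no pole at $P$, then
$$\sum_{j\in B}s_j^+\le 2I+\theta I'+\theta J.$$
\end{lem}

\begin{proof}
Add an index $0$ with $s_0=t_0=0$, and let $B_0=B\cup\{0\}$. If a term of $F_a$ has a pole, then another term has a pole of at least the same order. The same is true for $G_a$. So by (\ref{eqn:orders}), for every $j\in B$ there are indices $l,l'\in B_0\setminus\{j\}$ with
\begin{equation}
\label{eqn:partner}
s_l+\theta t_l\ge s_j+\theta t_j\qquad\text{and}\qquad
\theta s_{l'}+t_{l'}\ge\theta s_j+t_j.
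\end{equation}
Here the index $0$ serves whenever the right hand side is not positive.

Let $e_1\ge e_2\ge\cdots\ge e_{k+1}=0$ be the numbers $s_j^+$ for $j\in B_0$ in decreasing order, and define $e'_1\ge e'_2\ge\cdots$ from the $t_j^+$ in the same way. Then $I=\sum_i(i-1)e_i$, so
$$\sum_{j\in B} s_j^+=(e_1-e_2)+2e_2+\sum_{i\ge3}e_i\le (e_1-e_2)+2I.$$
Since $e'_2\le I'$, it suffices to prove that
\begin{equation}
\label{eqn:gap}
e_1-e_2\le\theta(e'_2+J).
\end{equation}

We may assume that $e_1>e_2$. Then there is a $u\in B$ with $s_u=e_1>0$, and $s_j\le e_2$ for all $j\ne u$. By (\ref{eqn:partner}), there is an $l\ne u$ with
\begin{equation}
\label{eqn:first}
s_l+\theta t_l\ge s_u+\theta t_u.
\end{equation}
We claim that $s_l+\theta t_l\le e_2+\theta e'_2$. As $-t_u\le J$, the claim and (\ref{eqn:first}) imply (\ref{eqn:gap}).

The claim is clear if $t_l\le e'_2$. Suppose that $t_l>e'_2$. Then $l\in B$, and $t_j\le e'_2$ for all $j\ne l$. By (\ref{eqn:partner}), there is an $l'\ne l$ with
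\begin{equation}
\label{eqn:second}
\theta s_{l'}+t_{l'}\ge\theta s_l+t_l.
\end{equation}
If $l'=u$, then the sum of (\ref{eqn:first}) and (\ref{eqn:second}) is
$$(1-\theta)\big((s_l-s_u)+(t_u-t_l)\big)\ge0,$$
which is false because $s_l<s_u$ and $t_u<t_l$. Thus $l'$ differs from both $u$ and $l$, so $s_{l'}\le e_2$ and $t_{l'}\le e'_2$. Now (\ref{eqn:second}) gives $t_l\le e'_2+\theta(e_2-s_l)$. Since $s_l\le e_2$, we conclude that
$$s_l+\theta t_l\le s_l+\theta^2(e_2-s_l)+\theta e'_2\le e_2+\theta e'_2.$$
This proves the claim.
\end{proof}

\subsection{Summing over the curve}

\begin{pro}
\label{prop:count}
If $F_a$ and $G_a$ are constant on a motion for all $a\in A$, then $p\le(2+\theta)k-2$.
\end{pro}

\begin{proof}
Let $\delta=\sum_{j\in B}\deg z_j$ and $\delta'=\sum_{j\in B}\deg w_j$. By symmetry we may assume that $\delta\ge\delta'$. Then $\delta>0$, because some free position is nonconstant. We sum the inequality of Lemma~\ref{lem:local} over all $a\in A$ and $P\in C$.

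The function $z_a-z_j$ is nonzero and has the same poles as $z_j$, so it has $\deg z_j$ zeros. Hence the left hand sides add up to $p\delta$.

Next fix $j<l$ in $B$. At each $P$, the number $\min(s_j^+,s_l^+)$ is positive for at most one $a$, and in that case it is at most $\ord(z_j-z_l)$. The function $z_j-z_l$ is nonzero by (\ref{eqn:omega}), so it has at most $\deg z_j+\deg z_l$ zeros. Summing over the pairs, we find that the numbers $I$ add up to at most $(k-1)\delta$. In the same way, the numbers $I'$ add up to at most $(k-1)\delta'$.

Finally, $t_j^-=\pole(w_j)^+$, and at each $P$ the coordinate $z_j$ hits at most one $a$. So the numbers $J$ add up to at most $\delta'$. Altogether,
$$p\delta\le2(k-1)\delta+\theta k\delta'\le\big((2+\theta)k-2\big)\delta,$$
and we divide by $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
If there are infinitely many completions, then Lemma~\ref{lem:curve} gives a motion satisfying (\ref{eqn:body}). By Lemma~\ref{lem:constant} all $F_a$ and $G_a$ are constant on it, and Proposition~\ref{prop:count} contradicts the first hypothesis.

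Now let $\theta=1/3$ and $k\le3N/10$, that is, $p\ge7k/3$. The first hypothesis clearly holds. The second holds for $k=1$ because then $p\ge3$, and for $k\ge2$ because then $14k/3\ge3k+2$.
\end{proof}

The conditions (\ref{eqn:cc}) are preserved by similarities, so the theorem restricts any counterexample to Smale's problem.

\begin{cor}
Fix nonzero masses and a set $A$ of at least $7N/10$ of the bodies. Only finitely many similarity classes of planar Newtonian central configurations restrict to a given similarity class on $A$.
\end{cor}

\begin{cor}
\label{cor:two}
In the planar Newtonian problem with $N\ge4$ positive masses, any positions of $N-2$ of the bodies have finitely many completions.
\end{cor}

\begin{proof}
For $k=2$ the hypotheses of Theorem~\ref{thm:plane} hold when $p\ge4$, that is, when $N\ge6$. For four positive masses \cite{HM} and for five positive masses \cite{CT,LL5,Tomar5}, there are finitely many planar central configurations up to similarity. Each similarity class contains at most two configurations with two prescribed positions.
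\end{proof}

The case $N=5$ of Corollary~\ref{cor:two} is the only place where we rely on preprints. It does require a condition on the masses, as the next example shows.

\begin{ex}
\label{ex:roberts}
The following family is due to Roberts \cite{Roberts}. Fix unit masses at $(\pm1,0)$ and the mass $-2^{1-2\alpha}$ at the origin. Place two free unit masses at $(0,\pm y)$ with $y>0$. At each vertex of the rhombus, the force from the origin cancels the force from the opposite vertex. So (\ref{eqn:cc}) holds for every $y$, with $b=0$ and $\lambda=2(1+y^2)^{-\alpha}$. Here $k=2$ and $p=3$. Theorem~\ref{thm:plane} applies to $k=2$ and $p\ge4$ for every $\alpha$, so it is optimal for two free bodies.
\end{ex}

Lemma~\ref{lem:curve} and Proposition~\ref{prop:count} also give a statement about measurements. The field of $k$ known nonzero masses at any $p>(2+\theta)k-2$ other points of the plane determines their positions up to finitely many possibilities. For vortices this bound is optimal for every $k\ge2$.

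\begin{ex}
\label{ex:pencil}
Let $\alpha=1$, and let $R$ and $Q$ be general complex polynomials of degree $k\ge2$. Take the $z_a$ to be the $2k-2$ roots of $R'Q-RQ'$, and place unit masses at the roots $z_j$ of $R-yQ$ for a general $y\in\CC$. Then
$$F_a=\sum_{j\in B}\frac1{z_a-z_j}=\frac{R'(z_a)-yQ'(z_a)}{R(z_a)-yQ(z_a)}=\frac{Q'(z_a)}{Q(z_a)},$$
and $G_a$ is its complex conjugate. Neither depends on $y$.
\end{ex}

\section{Fixed centers in any dimension}
\label{sec:space}

In space some condition on the fixed positions is needed. If they are collinear, for example, then any noncollinear completion can be rotated about their line.

\begin{defn}
Points of $\RR^d$ are in {\em general position} if every subset of at most $d$ of them is affinely independent, and no $d+1$ of them lie on a sphere of dimension $d-2$.
\end{defn}

Distinct points of $\RR^2$ are always in general position. In $\RR^3$ the condition says that no three points are on a line and no four are on a circle.

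We now use the equations of the free bodies. With $\lambda$ and $b$ prescribed, they form a system of $dk$ equations in $dk$ unknowns, in which the fixed bodies act as external centers.

\begin{thm}
\label{thm:centers}
Let the fixed positions be in general position in $\RR^d$, and suppose that $p\ge2dk-1$. For all nonzero real masses, all $\lambda\in\RR$ and all $b\in\RR^d$, only finitely many positions of the free bodies satisfy the equations (\ref{eqn:cc}) with $i\in B$.
\end{thm}

\subsection{Contact orders}

Consider a motion and a point $P\in C$. For each body $i$, let
$$h_i=\max\big(0,\ \pole(x_i),\ \pole(q(x_i))\big),\qquad D_i=\sum_{P\in C}h_i.$$
Then $D_i=0$ exactly when $x_i$ is constant. In particular $h_a=0$ for $a\in A$. We define the {\em contact order} of two bodies at $P$ as
$$c_{ij}=\ord\big(q(x_i-x_j)\big)+h_i+h_j.$$
Expanding $q(x_i-x_j)=q(x_i)-2\langle x_i,x_j\rangle+q(x_j)$ shows that $c_{ij}\ge0$. By (\ref{eqn:balance}),
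\begin{equation}
\label{eqn:total}
\sum_{P\in C}c_{ij}=D_i+D_j.
\end{equation}
We have $\pole(\omega_{ij})=\alpha(c_{ij}-h_i-h_j)$ and $\pole(x_i-x_j)\le h_i+h_j$, so
\begin{equation}
\label{eqn:term}
\pole\big(\omega_{ij}(x_i-x_j)\big)\le\alpha c_{ij}-(\alpha-1)(h_i+h_j).
\end{equation}

The next lemma says that a free body is in contact with few fixed bodies at a time, and that their forces cannot cancel each other. It depends on the fixed positions being real.

\begin{lem}
\label{lem:contact}
Let the fixed positions be in general position. Let $j\in B$ and $P\in C$, and suppose that $S=\{a\in A:c_{ja}>0\}$ is nonempty. Put
$$c=\max_{a\in S}c_{ja},\qquad T=\sum_{a\in S}m_a\,\omega_{ja}\,(x_j-x_a).$$
Then one of the following holds.
\begin{enumerate}
\item[(a)] $h_j=0$, $|S|=1$, and $\pole(T)\ge(\alpha-\frac12)c$.
\item[(b)] $h_j=0$, $|S|\le d$, and $\pole(T)=\alpha c$.
\item[(c)] $h_j>0$, $|S|\le d-1$, and $\pole(T)\ge\alpha(c-h_j)$.
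\end{enumerate}
\end{lem}

\begin{proof}
We will use the following fact. If $y_1,\dots,y_r\in K^d$ have no pole at $P$ and their values at $P$ are linearly independent, then
\begin{equation}
\label{eqn:independent}
\pole(f_1y_1+\cdots+f_ry_r)=\max_i\,\pole(f_i)\qquad\text{for all } f_1,\dots,f_r\in K.
\end{equation}

First let $h_j=0$ and $\xi=x_j(P)\in\CC^d$. Then $S$ consists of the $a$ with $q(\xi-x_a)=0$. If $\xi$ is real, this means $\xi=x_a$, so $S$ has a single element $a$. We have $2\ord(x_j-x_a)\le\ord(q(x_j-x_a))=c$ and $\pole(\omega_{ja})=\alpha c$, which gives (a).

If $\xi=\xi'+\sqrt{-1}\,\xi''$ with real vectors $\xi'$ and $\xi''\ne0$, then $q(\xi-x_a)=0$ means
$$\langle\xi'-x_a,\xi''\rangle=0\qquad\text{and}\qquad|\xi'-x_a|=|\xi''|.$$
So the points $x_a$ for $a\in S$ lie on a sphere of dimension $d-2$. There are therefore at most $d$ of them, and they are affinely independent. Suppose that $\sum_{a\in S}\gamma_a(\xi-x_a)=0$ with $\gamma_a\in\CC$. Pairing with $\xi''$ gives $\sum\gamma_a=0$. Then $\sum\gamma_ax_a=0$, and all $\gamma_a$ vanish by affine independence. Thus (\ref{eqn:independent}) applies to the vectors $x_j-x_a$ and gives (b).

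Now let $h=h_j>0$, and let $\tau$ be a local parameter at $P$. Let $n\in\CC^d$ and $\kappa\in\CC$ be the values at $P$ of $\tau^hx_j$ and $\tau^hq(x_j)$. They are not both zero. Also $q(n)=0$, because $\tau^{2h}q(x_j)$ vanishes at $P$. The set $S$ consists of the $a$ with $2\langle n,x_a\rangle=\kappa$. As $S$ is nonempty, $n\ne0$. The real and imaginary parts of $n$ are then orthogonal and of equal nonzero length. So the points $x_a$ for $a\in S$ lie in a real affine subspace of dimension $d-2$, and $|S|\le d-1$.

Choose $a_0\in S$. The vectors $x_{a_0}-x_a$ for $a\in S\setminus\{a_0\}$ are linearly independent, and they pair to zero with the complex conjugate $\bar n$. Since $\langle n,\bar n\rangle>0$, they remain independent when we add $n$, which is the value at $P$ of $\tau^h(x_j-x_{a_0})$. Put $\sigma=\sum_{a\in S}m_a\omega_{ja}$ and write
$$T=(\tau^{-h}\sigma)\cdot\tau^h(x_j-x_{a_0})+\sum_{a\in S\setminus\{a_0\}}m_a\,\omega_{ja}\,(x_{a_0}-x_a).$$
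By (\ref{eqn:independent}), $\pole(T)$ is at least $\pole(\sigma)$, and at least $\pole(\omega_{ja})$ for each $a\in S\setminus\{a_0\}$. By the definition of $\sigma$, it is then also at least $\pole(\omega_{ja_0})$. Since $\pole(\omega_{ja})=\alpha(c_{ja}-h)$, we get (c).
\end{proof}

\subsection{Counting contacts}

\begin{pro}
\label{prop:centers}
Let the fixed positions be in general position. If a motion satisfies (\ref{eqn:body}) for all $i\in B$, with constants $\lambda\in\CC$ and $b\in\CC^d$, then $p\le2dk-2$.
\end{pro}

\begin{proof}
Choose $j\in B$ with $D_j$ maximal, so $D_j>0$. At a point $P$, write $h=h_j$ and $\gamma=\sum_{l\in B\setminus\{j\}}c_{jl}$. We claim that
\begin{equation}
\label{eqn:localspace}
\sum_{a\in A}c_{ja}\le d\gamma+2(d-1)h.
\end{equation}
Let $S$, $c$ and $T$ be as in Lemma~\ref{lem:contact}. The claim is trivial if $S$ is empty. Otherwise the left hand side is at most $|S|\,c$.

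The equation of body $j$ expresses $T$ through three kinds of terms. The term $\lambda x_j-b$ has pole order at most $h$. By (\ref{eqn:term}), the terms of the fixed bodies outside $S$ have no pole, and those of the other free bodies have pole order at most $\alpha\gamma-(\alpha-1)h$. Therefore
$$\pole(T)\le\max\big(h,\ \alpha\gamma-(\alpha-1)h\big).$$
We compare this with the three cases of Lemma~\ref{lem:contact}, using $\alpha\ge1$. In case (a) we get $(\alpha-\frac12)c\le\alpha\gamma$, so $|S|\,c\le2\gamma\le d\gamma$. In case (b) we get $c\le\gamma$, so $|S|\,c\le d\gamma$. In case (c) we get
$$c\le\max(h+h/\alpha,\ \gamma+h/\alpha)\le\gamma+2h,$$
so $|S|\,c\le(d-1)(\gamma+2h)$. This proves (\ref{eqn:localspace}).

Summing (\ref{eqn:localspace}) over $P\in C$ and using (\ref{eqn:total}), we obtain
$$pD_j\le d\sum_{l\in B\setminus\{j\}}(D_j+D_l)+2(d-1)D_j\le(2dk-2)D_j,$$
and we divide by $D_j$.
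\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
Infinitely many solutions would give, by Lemma~\ref{lem:curve}, a motion that contradicts Proposition~\ref{prop:centers}.
\end{proof}

\begin{rem}
The proof uses only that the coefficients $m_i$ are nonzero constants, and it treats one equation at a time. The coefficients, $\lambda$ and $b$ may therefore vary from one equation to the next. So Theorem~\ref{thm:centers} also holds for $k$ mobile point charges among fixed point charges, with arbitrary signs, with or without a harmonic trap.
\end{rem}

\subsection{Completions in higher dimension}

\begin{thm}
\label{thm:space}
Let the fixed positions be in general position in $\RR^d$, and suppose that $N\ge(2d+1)k$. Then, for all nonzero real masses, the number of completions is finite.
\end{thm}

\begin{proof}
Otherwise Lemma~\ref{lem:curve} gives a motion satisfying (\ref{eqn:body}) for all bodies, with $\lambda\in K$ and $b\in K^d$. Let $P\in C$. By Lemma~\ref{lem:contact}, each free body has positive contact order at $P$ with at most $d$ fixed bodies. Since $p\ge2dk\ge dk+2$, there are two fixed bodies $a$ and $a'$ whose contact orders with all free bodies are zero. By (\ref{eqn:body}) and (\ref{eqn:term}), neither $\lambda x_a-b$ nor $\lambda x_{a'}-b$ has a pole at $P$. As $x_a\ne x_{a'}$, neither $\lambda$ nor $b$ has a pole at $P$. This holds for every $P$, so $\lambda$ and $b$ are constant. Proposition~\ref{prop:centers} now gives $p\le 2dk-2$, a contradiction.
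\end{proof}

\section{Comparison of bounds}
\label{sec:comparison}

For several values of $k$, the table shows the number $N$ from which on Theorems~\ref{thm:plane} and~\ref{thm:space} give finitely many completions for all nonzero masses. The planar entries for $k=1$ correspond to the case treated in \cite{Lindstrom,HJ15}.

\smallskip
\begin{center}
\begin{tabular}{|l|r|r|r|r|r|r|r|}
\hline
Number $k$ of free bodies & 1 & 2 & 3 & 4 & 5 & 6 & 10\\
\hline
Plane, Newtonian & 4 & 6 & 9 & 12 & 15 & 19 & 32\\
Plane, vortices & 4 & 6 & 9 & 11 & 14 & 17 & 29\\
Space, general position & 7 & 14 & 21 & 28 & 35 & 42 & 70\\
\hline
\end{tabular}
\end{center}
\smallskip

In the plane both theorems apply. Theorem~\ref{thm:space} allows $k\le N/5$, while Theorem~\ref{thm:plane} allows $k\le N/4$ for every exponent, and more for small exponents. The count in Section~\ref{sec:space} has the advantage that it works in all dimensions and that, for prescribed $\lambda$ and $b$, the fixed bodies need not be in equilibrium.

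\section{Open problems}
\label{sec:open}

\begin{description}
\item[Three free bodies] For positive masses in the planar Newtonian problem, the case $k=3$ is covered by Theorem~\ref{thm:plane} for $N\ge9$ and by \cite{CT,LL5,Tomar5,Tomar6} for $N=5,6$. Is the number of completions finite for $N=7$ and $N=8$?
\item[Fewer fixed bodies] Does finiteness hold as soon as a majority of the bodies is fixed? Example~\ref{ex:pencil} shows that, at least for vortices, the equations of the fixed bodies alone cannot give this.
\item[Special positions in space] For positive masses, can general position in Theorem~\ref{thm:space} be replaced by the condition that the fixed positions affinely span $\RR^d$?
\end{description}

\begin{thebibliography}{Tom26b}

\bibitem[AK12]{AK} A.~Albouy and V.~Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. (2) \textbf{176} (2012), 535--588.

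\bibitem[CT26]{CT} Z.~Chen and Z.~Tong, \emph{Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem}, arXiv:2610.16107.

\bibitem[EP26]{EP} A.~Enciso and D.~Peralta-Salas, \emph{The finiteness conjecture for equilibria of electric fields generated by point charges of one sign}, arXiv:2609.03965.

\bibitem[HJ11]{HJ11} M.~Hampton and A.~Jensen, \emph{Finiteness of spatial central configurations in the five-body problem}, Celestial Mech. Dynam. Astronom. \textbf{109} (2011), 321--332.

\bibitem[HJ15]{HJ15} M.~Hampton and A.~N. Jensen, \emph{Finiteness of relative equilibria in the planar generalized $N$-body problem with fixed subconfigurations}, J. Geom. Mech. \textbf{7} (2015), 35--42.

\bibitem[HM06]{HM} M.~Hampton and R.~Moeckel, \emph{Finiteness of relative equilibria of the four-body problem}, Invent. Math. \textbf{163} (2006), 289--312.

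\bibitem[JL25]{JL} A.~Jensen and A.~Leykin, \emph{Smale's 6th problem for generic masses}, J. Exp. Math. \textbf{1} (2025), 306--314.

\bibitem[Lin01]{Lindstrom} P.~W. Lindstrom, \emph{The number of planar central configurations is finite when $N-1$ mass positions are fixed}, Trans. Amer. Math. Soc. \textbf{353} (2001), 291--311.

\bibitem[LL26a]{LL5} K.~Liu and Y.~Liu, \emph{Finiteness of planar central configurations of five bodies with positive masses}, arXiv:2610.28168.

\bibitem[LL26b]{LL} K.~Liu and Y.~Liu, \emph{Generic finiteness of planar central configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.

\bibitem[Mum70]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Rob99]{Roberts} G.~E. Roberts, \emph{A continuum of relative equilibria in the five-body problem}, Phys. D \textbf{127} (1999), 141--145.

\bibitem[Sma98]{Smale} S.~Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

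\bibitem[Tom26a]{Tomar5} T.~S. Tomar, \emph{Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean}, arXiv:2610.13100.

\bibitem[Tom26b]{Tomar6} T.~S. Tomar, \emph{Finiteness of central configurations of six bodies in the plane for all positive masses}, arXiv:2612.44272.

\end{thebibliography}

\end{document}
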